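\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\case}[1]{\medskip\noindent\emph{Case #1:}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\newtheorem{knownlem}{Lemma}
\renewcommand{\theknownlem}{\Alph{knownlem}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Simplest quartic Thue inequalities with small parameters]{Simplest quartic Thue inequalities over imaginary quadratic fields: a sharp bound and small parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

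\begin{abstract}
Let $t,x,y$ be integers of an imaginary quadratic field $\Q(\sqrt{-d})$ and let
\[
F_t(X,Y)=X^4-tX^3Y-6X^2Y^2+tXY^3+Y^4.
\]
The inequality $|F_t(x,y)|\le 1$ is known to have only trivial solutions if $|t|\ge100$. We prove that already for $|t|\ge58$ one has $|F_t(x,y)|\ge\sqrt3\,|t|-7$ whenever $xy(x^2-y^2)\ne0$, and this lower bound is attained. By a $2$-adic argument we then solve $|F_t(x,y)|\le1$ with no assumption on the size of $t$, provided that the trace and norm of $t$ lie in certain residue classes. In particular, we settle all $t$ with $4\mid |t|^2$, and all $t$ whatsoever if $d\equiv6\pmod{16}$.
\end{abstract}

\maketitle

\section{Introduction}

By Thue's theorem \cite{Thue}, an irreducible integral binary form of degree at least $3$ takes any nonzero value only finitely often. Beginning with Thomas \cite{Thomas}, many parametrized families of such equations have been solved. The family of simplest quartic forms
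\[
F_t(X,Y)=X^4-tX^3Y-6X^2Y^2+tXY^3+Y^4
\]
is among the best studied. Over $\Z$, the equations $F_t(X,Y)=\pm1$ were solved by Lettl and Peth\H{o} \cite{LP} and by Chen and Voutier \cite{CV}. Lettl, Peth\H{o} and Voutier \cite{LPV} solved $|F_t(X,Y)|\le6t+7$ for $t\ge58$. Their estimates were recently used by Zhang \cite{Zhang} to classify the coincidences among simplest quartic fields.

Now let $d$ be a positive square-free integer, $K=\Q(\sqrt{-d})$, and let $\Z_K$ be the ring of integers of $K$. Over these rings Thomas' cubic family was solved by Heuberger \cite{Heu}. We are concerned with the quartic inequality
\begin{equation}\label{ineq:main}
|F_t(X,Y)|\le1\quad\text{in }X,Y\in\Z_K,
\end{equation}
where $t\in\Z_K$. A solution $(x,y)$ is called \emph{trivial} if $xy=0$. For rational parameters, Ga\'al, Jadrijevi\'c and Remete \cite[Theorem 1]{GJR} listed all solutions. Their list shows the following.

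\begin{knownthm}\label{thm:GJR}
Let $t\in\Z\setminus\{0,\pm3\}$. Then \eqref{ineq:main} has a non-trivial solution if and only if $t\in\{\pm1,\pm4\}$.
\end{knownthm}

For non-real parameters, the best result we know of is due to Earp-Lynch, Faye, Goedhart, Vukusic and Wisniewski \cite[Theorem 1]{EFGVW}.

\begin{knownthm}\label{thm:100}
If $t\in\Z_K$ and $|t|\ge100$, then \eqref{ineq:main} has only trivial solutions.
\end{knownthm}

As $K$ varies, this leaves several million parameters. We improve Theorem~\ref{thm:100} in two ways. First, we lower $100$ to $58$, the threshold of \cite{LPV} in the rational case, and at the same time we find the best possible right hand side. Like \cite{LPV} and \cite{EFGVW}, this part uses the hypergeometric method.

Second, we treat parameters of any size, including those too small for the hypergeometric method. Here we use Skolem's $p$-adic method \cite{Skolem} with $p=2$. Lombardo \cite{Lom} has applied that method to a quintic family over $\Z$. The idea of using all $p$-adic embeddings of the base field at once appears in the work of Siksek \cite{Siksek} and Triantafillou \cite{Tri}. In our setting, comparing the two embeddings of $K$ gives an argument that is uniform in $t$ and $d$ and does not require a system of fundamental units.

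\section{Results and outline of the paper}

If $xy(x^2-y^2)=0$, then $F_t(x,y)$ equals $x^4$, $y^4$ or $-4x^4$, whatever $t$ is. Our first theorem bounds all other values.

\begin{thm}\label{thm:58}
Let $t\in\Z_K$ with $|t|\ge58$. Then all $x,y\in\Z_K$ with $xy(x^2-y^2)\neq0$ satisfy
\[
|F_t(x,y)|\ge\sqrt3\,|t|-7 .
\]
In particular, \eqref{ineq:main} has only trivial solutions.
\end{thm}

The bound is sharp. Indeed, for $\zeta=(-1+\sqrt{-3})/2$ we have
\begin{equation}\label{eq:zeta}
F_t(1,\zeta)=\zeta^2(t\sqrt{-3}-7),
\end{equation}
so equality holds for $t=-k\sqrt{-3}$ with any integer $k\ge34$.

Theorem~\ref{thm:58} comes from the next proposition, which controls the solutions for right hand sides up to about $\frac54|t|^2$. Unlike \cite[Corollaries 1 and 2]{EFGVW}, it needs no lower bound for $|x|$ and $|y|$.

\begin{prop}\label{prop:lower}
Let $t,x,y\in\Z_K$ with $|t|\ge58$. Then
\[
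|F_t(x,y)|\ge\min\Bigl\{\tfrac12\,|t\,xy(x^2-y^2)|,\ \tfrac14\,|5t^2-1|\Bigr\}.
\]
\end{prop}

For $t\equiv1\pmod2$ the second term is attained at $(x,y)=(\frac{t-1}2,\frac{t+1}2)$.

To state the second theorem, put
\[
T=t+\bar t,\qquad N=t\bar t,\qquad f_t(X)=F_t(X,1).
\]
The polynomial $f_t$ is irreducible over $K$, except for a short list of parameters which we recall in Section~\ref{sec:cor}.

\begin{thm}\label{thm:2adic}
Let $t\in\Z_K\setminus\Z$ be such that $f_t$ is irreducible over $K$. Then \eqref{ineq:main} has only trivial solutions, unless one of the following holds:
\begin{enumerate}
\item[(a)] $T$ and $N$ are both odd;
\item[(b)] $T\equiv\pm7\pmod{16}$ and $N\equiv2\pmod4$;
\item[(c)] $4\mid T$ and $N+2T\equiv1,3,9,10,11$ or $14\pmod{16}$;
\item[(d)] $d=1$ and $4\nmid N$.
\end{enumerate}
\end{thm}

Conditions (a)--(c) occupy $96$ of the $256$ classes of $(T,N)$ modulo $16$. Together with Theorem~\ref{thm:GJR} we obtain a complete answer in the following situations.

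\begin{cor}\label{cor:complete}
Let $t\in\Z_K$. Assume that $4\mid|t|^2$, or that $d\equiv6\pmod{16}$, or that $d\ne1$ and the real part of $t$ is an odd integer. Then \eqref{ineq:main} has a non-trivial solution if and only if
\[
t\in\pm\{1,\ 4,\ 4i,\ 2\sqrt{-3}\}.
\]
\end{cor}

\begin{rem}
We do not solve \eqref{ineq:main} for every $t$. The non-real parameters with $|t|<58$ that satisfy one of (a)--(d) are not covered. Conditions (a) and (c) cannot simply be deleted. For $t=(1-5\sqrt{-3})/2$ the value \eqref{eq:zeta} is a root of unity. For $t=\sqrt{-17}$, a parameter found in \cite{EFGVW}, we have $F_t(2,-t)=-1$.
\end{rem}

Table~\ref{tab} shows how the paper is organized. The proofs of the two theorems are independent of each other. Apart from the quoted results, they use no machine computation.

\begin{table}[h]
\caption{Outline}\label{tab}
\begin{tabular}{cl}
\hline
Section & Content\\ \hline
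\ref{sec:hyp} & Approximations to a root of $F_t(1,X)$ from a continued fraction.\\
\ref{sec:large} & Proof of Proposition~\ref{prop:lower} and Theorem~\ref{thm:58}.\\
\ref{sec:units} & A solution gives a multiplicative relation with two unknown exponents.\\
\ref{sec:logs} & Expansions of the $2$-adic logarithms in this relation.\\
\ref{sec:small} & Proof of Theorem~\ref{thm:2adic} by comparing the two embeddings of $K$.\\
\ref{sec:cor} & Reducible forms and proof of Corollary~\ref{cor:complete}.\\ \hline
\end{tabular}
\end{table}

\section{The hypergeometric method}\label{sec:hyp}

For $r\ge1$ let $\chi_r(X)={}_2F_1(-r,-r-\frac14;\frac34;X)$, a polynomial of degree $r$, and write $(c)_r=c(c+1)\cdots(c+r-1)$. We use \cite[Proposition 2c]{LPV}, with the rounded constants of \cite[Lemma D]{EFGVW}. In the notation used there, $D_r=\Delta_{4,r}/N_{4,r}$.

\begin{knownlem}[Lettl, Peth\H{o} and Voutier]\label{lem:LPV}
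For each $r\ge1$ there is a rational number $D_r>0$ such that $D_r\chi_r(1-8X)\in\Z[X]$ and
\[
2^{r+2}D_r\frac{r!}{(3/4)_r}<3.32\cdot1.35^r,\qquad
2^{4r+1}D_r\frac{(5/4)_r}{r!}<1.6\cdot10.7^r .
\]
\end{knownlem}

Put $c_r=(16r^2-1)/(4r^2-1)$ and $C_r=c_1\cdots c_r$, with $C_0=1$. Note that $4<c_r\le c_1=5$. Define $p_r,q_r\in\Q[t]$ by $p_0=0$, $p_1=1$, $q_0=1$, $q_1=t$ and
\[
p_{r+1}=tp_r+c_rp_{r-1},\qquad q_{r+1}=tq_r+c_rq_{r-1}.
\]
In this section and the next we write $\tau=|t|$ and $\tau_\pm=\tau\pm0.1$.

\begin{lem}\label{lem:cf}
Let $\tau\ge58$. There is a root $\omega$ of $F_t(1,X)$ such that for all $r\ge0$
\begin{equation}\label{eq:cf}
\tau\tau_-^r\le|q_{r+1}|\le\tau_+^{r+1},\qquad
\frac{0.998\,C_r}{|q_rq_{r+1}|}\le\Bigl|\omega-\frac{p_r}{q_r}\Bigr|\le\frac{1.002\,C_r}{|q_rq_{r+1}|}.
\end{equation}
For each $r\ge1$ there is a rational number $M_r>0$ with $M_rp_r,M_rq_r\in\Z[t]$ and
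\begin{equation}\label{eq:M}
M_r<0.415\cdot2.7^r,\qquad M_rC_r<\tfrac8{15}\cdot10.7^r .
\end{equation}
\end{lem}

\begin{proof}
Let $\omega=\tan(\frac14\arctan\frac4t)$. The formula for $\tan4u$ shows that $F_t(1,\omega)=0$. The classical continued fraction for $\tan(au)$ in terms of $\tan u$ \cite[\S4.25]{DLMF}, taken with $a=1/4$, reads
\[
\omega=\frac{1}{t+{}}\,\frac{c_1}{t+{}}\,\frac{c_2}{t+{}}\cdots=\lim_{r\to\infty}\frac{p_r}{q_r}.
\]
Since $5/57.9<0.1$, induction gives $\tau_-\le|q_{r+1}/q_r|\le\tau_+$. Moreover,
\[
\omega-\frac{p_r}{q_r}=\sum_{k\ge r}\frac{(-1)^kC_k}{q_kq_{k+1}},
\]
and the ratio of consecutive terms has modulus at most $5/57.9^2<0.0015$. This proves \eqref{eq:cf}.

The monic Jacobi polynomials with parameters $(-\frac14,\frac14)$ are
\[
J_r(X)=\frac{(X+1)^r}{\chi_r(1)}\,\chi_r\Bigl(\frac{X-1}{X+1}\Bigr).
\]
They satisfy $J_0=1$, $J_1=X-\frac14$ and $J_{r+1}=XJ_r-\frac{c_r}{16}J_{r-1}$, see \cite[\S\S18.5, 18.9]{DLMF}. Hence we have the polynomial identity
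\[
q_r+ip_r=(-4i)^rJ_r\Bigl(\frac{it}4\Bigr)=\frac{(t-4i)^r}{\chi_r(1)}\,\chi_r\Bigl(1+\frac{8i}{t-4i}\Bigr).
\]
Put $M_r=D_r\chi_r(1)$. Then $M_r(q_r+ip_r)\in\Z[i][t]$ by Lemma~\ref{lem:LPV}, and so $M_rp_r,M_rq_r\in\Z[t]$. The Chu--Vandermonde identity and the definition of $C_r$ give
\[
\chi_r(1)=\binom{2r}{r}\frac{r!}{(3/4)_r},\qquad
\chi_r(1)\,C_r=\frac{64^r}{(2r+1)\binom{2r}r}\cdot\frac{(5/4)_r}{r!}.
\]
Now \eqref{eq:M} follows from Lemma~\ref{lem:LPV}, because $\binom{2r}r\le\frac12\cdot4^r$ and $(2r+1)\binom{2r}r\ge\frac32\cdot4^r$.
\end{proof}

\section{Proof of Proposition \ref{prop:lower} and Theorem \ref{thm:58} (large parameters)}\label{sec:large}

Put $A=x^2-y^2$ and $B=xy$, so that
\[
F_t(x,y)=A^2-tAB-4B^2 .
\]
We compare $y/x$ directly with one convergent $p_r/q_r$, instead of passing through an irrationality measure. The case $y/x=p_r/q_r$ is treated separately, a device that also improves the constant in \cite[Lemma 3.1]{Vou}.

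\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Assume that
\begin{equation}\label{eq:assume}
|F_t(x,y)|<\tfrac12\tau|AB|.
\end{equation}
The substitution $(x,y)\mapsto(x-y,x+y)$ replaces $(A,B)$ by $(-4B,A)$ and multiplies $F_t(x,y)$ by $-4$. It therefore preserves \eqref{eq:assume}, and it turns $|A|<2|B|$ into $|A|>2|B|$. The substitution $(x,y)\mapsto(-y,x)$ preserves $|A|$, $|B|$ and $F_t(x,y)$. So it suffices to prove
\begin{equation}\label{eq:goal}
|F_t(x,y)|\ge|5t^2-1|
\end{equation}
under the additional assumptions $|A|\ge2|B|$ and $|x|\ge|y|$.

Let $z=y/x$ and $\ell=|A/B|=|z^{-1}-z|\ge2$. From \eqref{eq:assume} we get $\ell+4/\ell>\tau/2\ge29$. Thus $\ell>27$ and $|z|<1/26$, and then
\[
|x|\ge|z|^{-1}\ge\ell-|z|>\frac\tau2-\frac4{27}-\frac1{26}>0.496\,\tau .
\]
Since $|\omega|\le1.002/\tau$, we have $|z|+|\omega|<0.053$. Dividing $F_t(1,z)-F_t(1,\omega)$ by $z-\omega$ leaves a factor of modulus at least $\tau(1-0.053^2)-6\cdot0.053-0.053^3>0.99\,\tau$. Hence
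\begin{equation}\label{eq:Flower}
|F_t(x,y)|\ge0.99\,\tau\,|x|^3\,|y-\omega x| .
\end{equation}

\case{1} $|x|<1.4\tau$. If $x=ty$, then $F_t(x,y)=(1-5t^2)y^4$ and \eqref{eq:goal} holds. Otherwise \eqref{eq:cf} with $r=1$ gives
\[
1\le|ty-x|\le\tau|y-\omega x|+|x|\,|t\omega-1|<\tau|y-\omega x|+0.13 .
\]
By \eqref{eq:Flower} we get $|F_t(x,y)|>0.99\cdot0.87\cdot(0.496\tau)^3>6\tau^2$, which implies \eqref{eq:goal}.

\case{2} $|x|\ge1.4\tau$. Put $E=\tau_-/10.7$. The inequalities
\[
E^3\ge2.7\,\tau_+\qquad\text{and}\qquad2E^2\ge\tau_+
\]
hold for $\tau=58$, and hence for all $\tau\ge58$. Choose $r\ge1$ with $1.4\tau E^{r-1}\le|x|<1.4\tau E^r$.

Suppose that $z\neq p_r/q_r$. Lemma~\ref{lem:cf} gives $M_r|q_r\omega-p_r|<0.535/(\tau E^r)$, and so
\[
1\le M_r|q_ry-p_rx|<0.415\,(2.7\tau_+)^r\,|y-\omega x|+\tfrac34 .
\]
With \eqref{eq:Flower} this yields
\[
|F_t(x,y)|>\frac{0.99\cdot1.4^3\,\tau^4}{1.66\cdot2.7\,\tau_+}\Bigl(\frac{E^3}{2.7\tau_+}\Bigr)^{r-1}>0.6\,\tau^3 .
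\]
If instead $z=p_r/q_r$, then $|z-\omega|\ge0.998\cdot5\cdot4^{r-1}\tau_+^{-2r-1}$ by \eqref{eq:cf}, and \eqref{eq:Flower} yields
\[
|F_t(x,y)|\ge\frac{0.99\cdot4.99\cdot1.4^4\,\tau^5}{\tau_+^3}\Bigl(\frac{4E^4}{\tau_+^2}\Bigr)^{r-1}>18\,\tau^2 .
\]
Both bounds imply \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:58}]
If $|AB|^2\ge12$, then Proposition~\ref{prop:lower} gives $|F_t(x,y)|\ge\sqrt3\,\tau$. Assume that $0<|AB|^2<12$ and put $S=|x|^2+|y|^2$. As $|x+y|^2+|x-y|^2=2S$, we have $|AB|^2\ge(S-1)(2S-1)$. Thus $S\le3$.

If $S=3$, then $|AB|\ge\sqrt{10}$ and $|x^4-6x^2y^2+y^4|\le17$, so $|F_t(x,y)|\ge\sqrt{10}\,\tau-17$. If $S=2$, then $y/x$ is a root of unity other than $\pm1$. For $y/x=\pm i$ we get $|F_t(x,y)|\ge2\tau-8$, and for $y/x=\pm\zeta^{\pm1}$ we get $|F_t(x,y)|\ge\sqrt3\,\tau-7$. The last of these three bounds is the smallest.

The statement on \eqref{ineq:main} follows, because $F_t(x,\pm x)=-4x^4$.
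\end{proof}

\section{Relative units}\label{sec:units}

In Sections \ref{sec:units}--\ref{sec:small} we assume that $t$ is as in Theorem~\ref{thm:2adic}, that none of (a)--(d) holds, and that $(x,y)$ is a non-trivial solution of \eqref{ineq:main}. We will reach a contradiction.

As $f_t$ is irreducible, $\mu=F_t(x,y)$ is a root of unity. If $d\ne1$ we may assume $\mu=\pm1$: for $d=3$, multiply $x$ and $y$ by a suitable power of $\zeta$. Our assumptions imply that $TN$ is even, and also that
\begin{equation}\label{eq:oddprime}
\text{if $4\nmid N$, then $d\neq1$ and $t^2+16$ has a prime divisor not above $2$.}
\end{equation}
Indeed, $t^2+16$ has norm $(N-16)^2+16T^2$. For $4\nmid N$ this is a power of $2$ only if $T=0$ and $N\in\{14,15,17,18\}$. The values $14$ and $17$ fall under (c). For $15$ and $18$ the number $t^2+16$ is a square in $K$, so that $f_t=(X^2-\frac t2X-1)^2-\frac14(t^2+16)X^2$ is reducible.

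Let $\alpha_0$ be a root of $f_t$ and $L=K(\alpha_0)$. The extension $L/K$ is cyclic of degree $4$, with generator $\sigma\colon\alpha_0\mapsto(\alpha_0-1)/(\alpha_0+1)$. Put
\[
\alpha_j=\sigma^j\alpha_0,\qquad\lambda_j=\alpha_j-\alpha_j^{-1},\qquad\delta_j=\alpha_j+\alpha_j^{-1}.
\]
Then $\alpha_{j+2}=-1/\alpha_j$, the numbers $\lambda_0\ne\lambda_1$ are the roots of $X^2-tX-4$, and
\[
\delta_j^2=\lambda_j^2+4,\qquad\delta_{j+1}=2\delta_j/\lambda_j=-\lambda_{j+1}\delta_j/2,\qquad\delta_{j+2}=-\delta_j .
\]
With $z=y/x$ we define
\begin{equation}\label{eq:rho}
\rho_j=\frac{x-\alpha_{j+2}y}{x-\alpha_jy}=1+\frac{\delta_jz}{1-\alpha_jz}.
\end{equation}
These numbers belong to the group of relative units
\[
\cU=\{\eps\in\Z_L^\times:\ \eps\,\sigma^2(\eps)=1\}.
\]
By Dirichlet's theorem $\cU$ has rank $3-1=2$. It is a module over $\Z[\sigma]/(\sigma^2+1)\cong\Z[i]$. So every $\sigma$-stable subgroup of finite index in $\cU$ is, modulo torsion, free of rank one over $\Z[i]$. The resulting reduction to two exponents is familiar from the rational case \cite{LP}.

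\begin{lem}\label{lem:units}
\textup{(i)} There are $a,b\in\Q$ such that $\rho_0^n=\alpha_0^{2an}\alpha_1^{2bn}$ for some common denominator $n\geq 1$ of $a$ and $b$.

\textup{(ii)} If $4\nmid N$ and $\mu=-1$, then $\rho_0^e=\pm\alpha_0^k\alpha_1^l$ with odd integers $e,k,l$. If moreover $\alpha_1/\alpha_0$ is not a cube in $L$, we can take $3\nmid e$.
\end{lem}

\begin{proof}
(i) If $\alpha_0$ were a root of unity, then $|\alpha_0|=|\alpha_1|=1$, which forces $\alpha_0=\pm i$ and contradicts irreducibility. So $\alpha_0^2\in\cU$ generates a submodule of finite index.

(ii) Let $\cV$ consist of the elements of $\cU$ that are congruent to $1$ modulo every odd prime of $L$ dividing $t^2+16$. Modulo such a prime we have $f_t\equiv(X-t/4)^4$. Hence $\cV$ contains $\rho_0$ and $\theta=\alpha_1/\alpha_0$. By \eqref{eq:oddprime} it does not contain $-1$. A primitive cube root of unity in $L$ is fixed by $\sigma^2$, so it is not in $\cU$. Thus the torsion subgroup of $\cV$ has order $h$ prime to $6$.

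By Hilbert's Theorem 90, the rule $\nu(\sigma^2(\xi)/\xi)=N_{L/K}(\xi)$ defines a $\sigma$-invariant homomorphism $\nu\colon\cV\to K^\times/K^{\times2}$. It is trivial on the torsion subgroup and on $\cV^{1+\sigma}$. We have $\nu(\rho_0)=\mu=-1$. As $\theta=\sigma^2(1+\alpha_0)/(1+\alpha_0)$, we also have $\nu(\theta)=f_t(-1)=-4$. Neither is a square, since $d\ne1$.

So $\rho_0$ and $\theta$ correspond to Gaussian integers $\beta$ and $\gamma$ prime to $1+i$. Put $e=h\gamma\bar\gamma$ and $h\beta\bar\gamma=u_1+u_2i$. Then $e$ and $u_1\pm u_2$ are odd, and
\[
\rho_0^e=\theta^{u_1}\sigma(\theta)^{u_2}=\pm\alpha_0^{-u_1-u_2}\alpha_1^{u_1-u_2}.
\]
If $3\mid e$, then $3\mid\gamma$ and $\theta$ is a cube.
\end{proof}

Replacing $(x,y)$ by $(-y,x)$ keeps $\mu$ and changes $z$ into $-1/z$. It changes $\rho_0$ into $-\alpha_0^{-2}\rho_0^{-1}$, and hence $(a,b)$ into $(-1-a,-b)$.

\section{The $2$-adic logarithms}\label{sec:logs}

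In this section and the next, $|\cdot|$ is the absolute value on $\overline\Q_2$ and $v$ is the valuation with $v(2)=1$. We write $O(c)$ for an element of absolute value at most $|c|$. A congruence modulo $c$ means equality up to $O(c)$.

Extend each of the two embeddings $K\to\overline\Q_2$ to $L$. We denote the two images of $\xi\in L$ by $\xi$ and $\xi'$, and put $\Delta\xi=\xi-\xi'$. The same notation is used for quantities derived from them, and everything stated for one embedding also applies to the other. We have $t+t'=T$, $tt'=N$ and, as $t\notin\Z$,
\[
\Delta t\ne0 .
\]
Since $TN$ is even, the residue of $t$ is $0$ or $1$. If it is $1$, then $f_t$ reduces to $(X+1)^2(X^2+X+1)$. In that case we choose the extension so that $\alpha_0$ reduces to a fixed primitive cube root of unity. Then $\alpha_0\pm1$, $\lambda_0$ and $\delta_0$ are units, and $v(\alpha_1-1)=v(\delta_1)=1$, $v(\lambda_1)=2$.

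Define $P,Q,G,H\in\overline\Q_2$ by
\[
\log\rho_j=\delta_jP+\delta_{j+1}Q,\qquad2\log\alpha_j=\delta_jG+\delta_{j+1}H\qquad(j=0,1).
\]
This is possible because $\delta_0^2+\delta_1^2=t^2+16\ne0$. Lemma~\ref{lem:units}(i) gives
\begin{equation}\label{eq:logrel}
\log\rho_0=2a\log\alpha_0+2b\log\alpha_1,\qquad\log\rho_1=2a\log\alpha_1-2b\log\alpha_0,
\end{equation}
or equivalently
\begin{equation}\label{eq:PQ}
P=aG-bH,\qquad Q=aH+bG .
\end{equation}
The point is that these equations hold for both embeddings with the same rational numbers $a,b$. We put $m=\max\{|a|,|b|\}$.

\begin{lem}\label{lem:PQ}
Let $v(z)>0$.

\textup{(i)} If $t=2s$ with $v(s)\ge0$, then $P=z+\cdots$ and $Q=z^2+\cdots$ are given by fixed power series in $z$ with coefficients in $\Z_2[s]$.

\textup{(ii)} If $v(t)\ge1$ or $v(z)\ge2$, then $|P|=|z|$ and $|Q|=|z|^2$. Moreover,
\[
G/H\equiv-a/b\pmod z\ \text{ if }|G|\le|H|,\qquad H/G\equiv-b/a\pmod z\ \text{ if }|H|\le|G| .
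\]
\end{lem}

\begin{proof}
We have $(\alpha_j^k-\alpha_{j+2}^k)/\delta_j=U_k(\lambda_j)$, where $U_k\in\Z[X]$ is the Fibonacci polynomial, with $U_1=1$ and $U_2=X$. Hence
\[
P-\tfrac12\lambda_{j+1}Q=\frac{\log\rho_j}{\delta_j}=\sum_{k\ge1}\frac{U_k(\lambda_j)}k\,z^k .
\]
Using $\lambda_j=t-\lambda_{j+1}$ and $\lambda_{j+1}^2=t\lambda_{j+1}+4$, write $U_k(\lambda_j)/k=P_k-\frac12\lambda_{j+1}Q_k$ with $kP_k\in\Z[t]$ and $kQ_k\in2\Z[t]$. Then $P=\sum P_kz^k$ and $Q=\sum Q_kz^k$, where $P_1=Q_2=1$ and $Q_1=0$. Part (i) follows from
\[
\frac{U_k(2X)}k=\sum_{n\ge0}\frac1{2n+1}\binom{k-1}{2n}X^{k-1-2n}(X^2+1)^n\in\Z_2[X],
\]
since the $\lambda_j/2$ are the roots of $X^2-sX-1$.

Under either hypothesis of (ii), the leading terms of both series dominate. In particular $m\neq0$. If $|G|\le|H|$, then \eqref{eq:PQ} gives $|aH+bG|=|zP|\le m|zH|$. This forces $m=|b|$ and gives the first congruence. The second one is symmetric.
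\end{proof}

To compute $G$ and $H$ we use the series
\[
g(X)=\frac14\sum_{k\ge0}\kappa_kX^{2k+1},\qquad\kappa_k=\frac{(-1)^k\,k!^2}{(2k+1)!}=1,\ -\frac16,\ \frac1{30},\ -\frac1{140},\ \dots
\]
As $v(\kappa_k)=v(k!)-k$, it converges for $v(X)>0$. The Taylor expansion of $\operatorname{arsinh}(X)/\sqrt{1+X^2}$ shows that
\begin{equation}\label{eq:g}
\log\xi=(\xi+\xi^{-1})\,g(\xi-\xi^{-1})
\end{equation}
as power series in $\xi-1$, and therefore whenever $v(\xi-1)>0$. Let $\Z_2\langle X\rangle$ be the ring of power series over $\Z_2$ whose coefficients tend to $0$.

\begin{lem}\label{lem:GH}
\textup{(i)} If $t=2s$ with $v(s)\ge0$, then there are fixed $R_1,R_2\in\Z_2\langle X\rangle$ with
\[
G=s-\tfrac23(s^3+2s)+8R_1(s),\qquad H=1-\tfrac23(s^2+1)+8R_2(s).
\]

\textup{(ii)} If $v(t)=1/2$ and $w=t^2/2$, then
\[
2G/t\equiv5+5w-2w^2+2w^3,\qquad H\equiv3+w+2w^2+2w^3\pmod8 .
\]

\textup{(iii)} If $v(t-1)>0$, put $\lambda=\lambda_0$ and
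\[
\Gamma=\frac{(\lambda^2+1)(\lambda^2+3)}{24}\sum_{k\ge0}\kappa_k(\lambda^3+3\lambda)^{2k}.
\]
Then $|\log\alpha_0|=|2\Gamma|$, $|\log\alpha_1|=|2|$ and
\[
\frac{\lambda_0-\lambda_1}4\,G\equiv\lambda^2\Gamma-2\lambda^{-2},\qquad\frac{\lambda_0-\lambda_1}4\,H\equiv2\lambda\Gamma+\lambda^{-1}\pmod8 .
\]
\end{lem}

\begin{proof}
With $g_j=(\log\alpha_j)/\delta_j$ the definition of $G$ and $H$ gives
\[
G=2\,\frac{\lambda_0g_0-\lambda_1g_1}{\lambda_0-\lambda_1},\qquad H=4\,\frac{g_0-g_1}{\lambda_0-\lambda_1}.
\]
If $v(t)>0$, then $f_t$ reduces to $(X+1)^4$ and $g_j=g(\lambda_j)$ by \eqref{eq:g}. Therefore $2G=\sum\kappa_kV_{2k+2}$ and $H=\sum\kappa_kV_{2k+1}$, where
\[
V_n=\frac{\lambda_0^n-\lambda_1^n}{\lambda_0-\lambda_1}=\sum_{0\le 2j<n}\binom{n-1-j}{j}4^jt^{n-1-2j}.
\]
For $t=2s$ we have $V_n\in2^{n-1}\Z[s]$. Since $v(4^k\kappa_k)\ge3$ for $k\ge2$, this proves (i).

In (ii), both $V_{2k+1}$ and $V_{2k+2}/t$ lie in $2^k\Z[w]$, and $v(2^k\kappa_k)\ge3$ for $k\ge4$. So modulo $8$
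\begin{align*}
2G/t&\equiv1-\tfrac13(w+4)+\tfrac2{15}(w^2+8w+12)-\tfrac2{35}(w^3+12w^2+40w+32),\\
H&\equiv1-\tfrac13(w+2)+\tfrac2{15}(w^2+6w+4)-\tfrac2{35}(w^3+10w^2+24w+8),
\end{align*}
which reduces to the claim.

In (iii), we apply \eqref{eq:g} to $\alpha_0^3$ and to $\alpha_1$. This gives $g_0=\frac13(\lambda^2+1)g(\lambda^3+3\lambda)=2\lambda\Gamma$ and $g_1=g(-4/\lambda)\equiv-1/\lambda\pmod8$. The claims follow.
\end{proof}

If $v(z)>0$, then $x$ is a $2$-adic unit. If also $\mu=1$, the Thue equation reads
\begin{equation}\label{eq:thue}
z\,(t+6z-tz^2-z^3)=1-x^{-4}.
\end{equation}
Fourth powers of units will force $z$ to be small. First we need to put $z$ and $z'$ in the same disc.

\begin{lem}\label{lem:disc}
After replacing $(x,y)$ by $(-y,x)$ if necessary, we have $v(z)>0$ and $v(z')>0$. If $t\in2\Z_2$, then $\mu=1$.
\end{lem}

\begin{proof}
\emph{Step 1: $v(z)\ne0$.} Suppose that $z$ is a unit. We have
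\[
F_t(x,y)\equiv(x+y)^2(x^2+txy+y^2)\pmod2 ,
\]
so the residue of $z$ is not $1$. Thus $2$ is inert in $K$ and $z^2+z+1\equiv0\pmod2$. Then the residue of $t$ is not $1$ either, so $t=2s$ with $s\in\Z_K$.

Now $\ell=\lambda_0/2$ is a unit of $\Z_L$, and $\delta_1=\delta_0/\ell$, $\delta_0^2=4(\ell^2+1)$. The group $\cW=\{\eps\in\cU:\eps-1\in\delta_0\Z_L\}$ is therefore $\sigma$-stable. Let $\mathfrak r$ be the product of the primes of $L$ above $2$. The map
\[
\psi\colon\cW/\cW^2\to\Z_L/\mathfrak r,\qquad\eps\mapsto(\eps-1)/\delta_0,
\]
is a homomorphism to the additive group, and $\psi(\sigma\eps)=\ell^{-1}\sigma\psi(\eps)$. As $\alpha_0\equiv1\pmod{\mathfrak r}$, we have $\psi(-\alpha_0^2)=1$ and $\psi(\rho_0)=z/(1+z)\notin\F_2$. So the image of $\psi$ contains $\F_4=\Z_K/(2)$, and then also $\ell^{-1}\F_4$.

If $2\nmid s$, then $\sigma\ell=s-\ell\not\equiv\ell\pmod{\mathfrak r}$. So $\ell\notin\F_4$, and the image has at least $16$ elements. But $\cW$ has rank $2$ and cyclic torsion, so $\cW/\cW^2$ has at most $8$ elements.

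If $2\mid s$, then $\ell\equiv1\pmod{\mathfrak r}$. So $\delta_0\nmid2$ and $-1\notin\cW$, whence $\cW/\cW^2\cong\Z[i]/(2)$. Thus $\psi$ is an isomorphism onto $\F_4$ that commutes with $\sigma$. This is impossible, as $\sigma$ acts trivially on $\F_4$ but not on $\Z[i]/(2)$.

\emph{Step 2.} By Step 1 we may assume $v(z)>0$, and we know that $v(z')\ne0$. If $2$ does not split in $K$, then $v(z')=v(z)$ and we are done. So let $2$ split. Then $\mu=\pm1$, and under each embedding $t,x,y$ lie in $\Z_2$ with exactly one of $x,y$ even. If $t$ or $t'$ is even, this gives $\mu\equiv1\pmod4$, so $\mu=1$.

Let $\mu=1$. By \eqref{eq:PQ} we have $P^2+Q^2=(a^2+b^2)(G^2+H^2)$. If $t$ is even, Lemmas \ref{lem:PQ} and \ref{lem:GH}(i) give $v(P^2+Q^2)\ge2$ and $v(G^2+H^2)\le1$. If $t$ is odd, then $v(z)\ge4$ by \eqref{eq:thue}, so $v(P^2+Q^2)\ge8$. In this case $\Gamma$ is odd, so $G,H\in4\Z_2^\times$ by Lemma~\ref{lem:GH}(iii) and $v(G^2+H^2)=5$. Either way $v(a^2+b^2)>0$, that is, $a,b\in\Z_2$ and $a+b$ is even. If $v(z')<0$, the same argument for $(-y,x)$ and the second embedding shows that $-1-a-b$ is even, a contradiction.

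Let $\mu=-1$. Then $t$ and $t'$ are odd, and both embeddings of $L$ have residue field $\F_4$. The residue of $\alpha_1/\alpha_0$ is not a cube, so Lemma~\ref{lem:units}(ii) holds with $3\nmid e$. As $\alpha_j$ and $\alpha_j'$ have the same residue, so do $\rho_0$ and $\rho_0'$. But $\rho_0$ has residue $1$, while for $v(z')<0$ the residue of $\rho_0'$ would be that of $\alpha_2'/\alpha_0'$, which is not $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:2adic} (arbitrary parameters)}\label{sec:small}

By Lemma~\ref{lem:disc} we assume $v(z),v(z')>0$. As $TN$ is even, there are four cases. In the last two we have $\mu=\pm1$ by \eqref{eq:oddprime}.

\subsection{$T$ even and $4\mid N$}

Here $t=2s$ and $t'=2s'$ with integral $s\ne s'$. Lemma~\ref{lem:GH}(i) gives
\[
|G|\le|H|=1,\qquad\Delta G=\Delta s+O(2\Delta s),\qquad\Delta H=O(2\Delta s).
\]
Let $\eta=\max\{|z|,|z'|\}<1$. By \eqref{eq:PQ} and Lemma~\ref{lem:PQ}(ii) we have $\eta\le m$ and $|\Delta P|\le m|\Delta s|$. Lemma~\ref{lem:PQ}(i) shows that
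\[
|\Delta P-\Delta z|,\ |\Delta Q|\le\max\{\eta|\Delta z|,\eta^2|\Delta s|\}.
\]
It follows that $|\Delta z|\le m|\Delta s|$, and then that $|\Delta Q|<m|\Delta s|$. Since $\Delta Q=a\Delta H+b\Delta G$, we must have $|b|<m=|a|$. But then
\[
|z|^2=|Q|=|aH+bG|=m\ge|z|,
\]
a contradiction.

\subsection{$T$ odd and $N$ even}

Now $2$ splits. Say $t\in\Z_2$ is odd and $t'=2s$ with $s\in\Z_2$. Then $\mu=1$, and $v(z)\ge4$ by \eqref{eq:thue}. Write $\lambda^2=1+8k$ in Lemma~\ref{lem:GH}(iii). Then $\Gamma\equiv(1+4k)(1+2k)/3\equiv3+2k\pmod8$, and
\[
\frac GH\equiv\frac{1+2k}{\lambda(7+4k)}\equiv\lambda(2k-1)\pmod8 .
\]
By Lemma~\ref{lem:PQ}(ii), the number $-a/b$ is congruent to $G/H$ modulo $16$ and to $G'/H'$ modulo $z'$. Since $G'/H'\equiv s\pmod2$, we see that $s$ is odd. Thus $N=2st\equiv2\pmod4$.

For odd $s$, equation \eqref{eq:thue} gives $v(z')\ge3$, and Lemma~\ref{lem:GH}(i) gives $G'/H'\equiv3s\pmod8$. Hence $\lambda(2k-1)\equiv3s\pmod8$. Multiplying by $\lambda=t+4/\lambda\equiv5t\pmod 8$, we obtain $2k-1\equiv-N/2\pmod8$. Also $t^2=\lambda^2-8+16/\lambda^2\equiv9+8k\pmod{32}$. Therefore
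\[
T^2=t^2+2N+4s^2\equiv(13-2N)+2N+4\equiv17\pmod{32}.
\]
So $T\equiv\pm7\pmod{16}$ and (b) holds, a contradiction.

\subsection{$T$ even and $N\equiv2\pmod4$}

Here $v(t)=1/2$, and the ring of integers of $\Q_2(t)$ is $\Z_2+\Z_2t$. Choose the extension to $L$ so that $v(\lambda_0)=1/2$. From $\alpha_0^2-1=\lambda_0\alpha_0$ we get $v(\alpha_0\pm1)=1/4$, and then $v(\alpha_1-1)=3/4$. If $\mu=-1$, Lemma~\ref{lem:units}(ii) gives $v(\rho_0^e-1)=1/4$. This is impossible, since $v(\rho_0-1)\ge v(z)\ge1/2$.

So $\mu=1$. The numbers $(x^2\pm1)/2$ are integral and differ by $1$, so one of them is not a unit. Thus $v(x^4-1)\ge5/2$, and $v(z)\ge2$ by \eqref{eq:thue}. By Lemma~\ref{lem:PQ}(ii),
\begin{equation}\label{eq:rational}
\text{whichever of $G/H$ and $H/G$ is integral lies in $\Z_2+4\Z_2t$.}
\end{equation}
We apply Lemma~\ref{lem:GH}(ii) with $w=(Tt-N)/2$. If $T\equiv2\pmod4$, then $v(1+w)=1/2$. This gives $v(G)=0$ and $v(H)=1/2$, contrary to \eqref{eq:rational}. So $T=4k$ with $k\in\Z$. Then $w\equiv1\pmod2$, and the lemma simplifies to
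\[
2G/t\equiv3-w,\qquad H\equiv1-w\pmod8 .
\]
If $N=8j-2$, then $G=t(1+2j-kt+O(4))$ and $H=4j-2kt+O(8)$. As $4/t\equiv2t\pmod4$, we find
\[
H/G\equiv(2jt-2k)(1+kt)\equiv2k+2(j+k)t\pmod4 .
\]
If $N=8j-6$, then $G=2(jt+k+O(2))$ and $H=2(1+kt+O(2))$, so that
\[
G/H\equiv k+(j+k)t\pmod2 .
\]
In both cases $j+k$ is even by \eqref{eq:rational}. So $N+2T\equiv14$ or $10\pmod{16}$ and (c) holds, a contradiction.

\subsection{$T$ even and $N$ odd}

Both $t$ and $t'$ have residue $1$. Put $\eps=\Delta t$, so that $0<|\eps|<1$. We have $\prod_j(\alpha_0-\alpha_j')=f_{t'}(\alpha_0)=\eps(\alpha_0^3-\alpha_0)$, where the factors with $j\neq0$ are units. Together with $\alpha_1=1-2/(\alpha_0+1)$ and $\delta_1=2\delta_0/\lambda_0$ this gives
\begin{equation}\label{eq:dalpha}
|\Delta\alpha_0|=|\eps|,\qquad|\Delta\alpha_1|=|2\eps|,\qquad|\Delta\delta_j|\le|\delta_j\eps| .
\end{equation}
By \eqref{eq:rho} it follows that $\Delta\rho_j=\delta_j\bigl(\text{unit}\cdot\Delta z+O(\eps z)\bigr)$ for $j=0,1$. Since $|\delta_0|=1$ and $|\delta_1|=|2|$, eliminating $\Delta z$ yields
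\begin{equation}\label{eq:lip}
|\Delta\rho_1|\le|2|\max\{|\Delta\rho_0|,|\eps z|\}.
\end{equation}

If $\mu=-1$, Lemma~\ref{lem:units}(ii) gives
\[
\Bigl(\frac{\rho_0}{\rho_0'}\Bigr)^e=\Bigl(\frac{\alpha_0}{\alpha_0'}\Bigr)^k\Bigl(\frac{\alpha_1}{\alpha_1'}\Bigr)^l,\qquad
\Bigl(\frac{\rho_1}{\rho_1'}\Bigr)^e=\Bigl(\frac{\alpha_1}{\alpha_1'}\Bigr)^k\Bigl(\frac{\alpha_0}{\alpha_0'}\Bigr)^{-l}.
\]
All these quotients have residue $1$, so odd powers do not change their distance from $1$. Hence $|\Delta\rho_0|=|\Delta\rho_1|=|\eps|$, contrary to \eqref{eq:lip}.

So $\mu=1$. By \eqref{eq:thue} the residue of $x$ is $1$. Thus $v(x-1)\ge1/2$, and $v(z)=v(x^4-1)\ge2$.

\case{1} $T\equiv2\pmod4$. Then $8$ divides $\eps^2=T^2-4N$, so $v(\eps)>1$. The logarithm is an isometry on the disc $v(\xi-1)>1$. Therefore
\[
|\Delta\log\alpha_j|=|\Delta\alpha_j|,\qquad|\Delta\log\rho_j|=|\Delta\rho_j|,\qquad|\log\rho_j|=|\delta_jz| .
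\]
As $\lambda^2\equiv t^2=Tt-N\pmod8$, the number $(\lambda^2+1)/2$ is integral with residue in $\F_2$. So $v((\lambda^2+1)(\lambda^2+3))>2$, and Lemma~\ref{lem:GH}(iii) gives $|\log\alpha_0|<1$ and $|\log\alpha_1|=|2|$.

We now use \eqref{eq:logrel} and \eqref{eq:dalpha}. If $|b|\ge|a|$, then $|\Delta\rho_1|=|2b\eps|$, $|\Delta\rho_0|\le|2b\eps|$ and $|z|\le|2b|$. This contradicts \eqref{eq:lip}. If $|b|<|a|$, then $|b|\le|2a|$. So $|2z|=|\log\rho_1|=|4a|$, whereas $|z|=|\log\rho_0|<|2a|$. This is again a contradiction.

\case{2} $T=4k$ with $k\in\Z$. Then $v(\eps)=1$. Write $\lambda^2=-N+4u$. From $\lambda^2=t^2+8-\lambda_1^2$ we get $u\equiv kt+2\pmod4$. With the integer $c=(N-1)(N-3)/8$ we have
\[
(\lambda^2+1)(\lambda^2+3)/8=c+(2-N)u+2u^2,\qquad(\lambda^3+3\lambda)^2\in4\Z[u].
\]
Hence $\Gamma=c+u+2R(u)$, where $R\in\Z_2\langle X\rangle$ depends only on $N$. In particular $\Gamma\equiv c+kt\pmod2$ and $\Delta\Gamma\equiv k\eps\pmod4$. Lemma~\ref{lem:GH}(iii) gives
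\[
G/H\equiv t\Phi\pmod4,\qquad\text{where }\Phi=2-N\Gamma+2\Gamma^2 .
\]
Here again $\Phi\equiv c+kt\pmod2$ and $\Delta\Phi\equiv k\eps\pmod4$. By Lemma~\ref{lem:PQ}(ii), both $G/H$ and $G'/H'$ are congruent to $-a/b$ modulo $4$. Therefore
\[
0\equiv\eps\Phi+t'\Delta\Phi\equiv\eps(c+kT)\equiv\eps c\pmod4 .
\]
So $c$ is even, that is, $N\equiv1$ or $3\pmod8$. Then (c) holds, a contradiction.

This completes the proof of Theorem~\ref{thm:2adic}.\qed

\section{Proof of Corollary \ref{cor:complete}}\label{sec:cor}

We first check that each hypothesis of the corollary excludes (a)--(d). This is clear if $4\mid N$, and also if $d\ne1$ and $T\equiv2\pmod4$. Let $d\equiv6\pmod{16}$ and write $t=t_1+t_2\sqrt{-d}$ with $t_1,t_2\in\Z$. Unless we are in one of the two situations just mentioned, $t_1$ is even and $t_2$ is odd. Then
\[
N+2T=(t_1+2)^2-4+dt_2^2\equiv2\text{ or }6\pmod{16},
\]
so (a)--(d) fail here as well. For irreducible $f_t$ the corollary now follows from Theorems \ref{thm:GJR} and \ref{thm:2adic}.

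By \cite[Lemma 1]{EFGVW}, the polynomial $f_t$ is reducible over $K$ exactly for
\[
t\in\pm\Bigl\{0,\ 3,\ 3i\pm1,\ 4i,\ 5i,\ 3\sqrt{-2},\ 2\sqrt{-3},\ \tfrac{5\sqrt{-3}\pm3}2,\ \sqrt{-7},\ \tfrac{3\sqrt{-7}\pm1}2,\ \sqrt{-15}\Bigr\},
\]
and it has a root in $K$ only for $t=\pm4i$. Up to sign, our hypotheses allow only $0$, $3$, $4i$, $2\sqrt{-3}$ and $(3\sqrt{-7}\pm1)/2$. The sign is irrelevant, because $F_{-t}(x,y)=F_t(y,x)$.

For $t=4i$ we have $F_t=(X-iY)^4$, and for $t=-2\sqrt{-3}$ the value \eqref{eq:zeta} is a root of unity. So in these cases there are non-trivial solutions. In the remaining cases
\[
F_t(x,y)=(x^2-\lambda_0xy-y^2)(x^2-\lambda_1xy-y^2)
\]
with $\lambda_0,\lambda_1\in\Z_K$ and $(\lambda_0-\lambda_1)^2=t^2+16$. For a non-trivial solution both factors are roots of unity. Taking their difference and the complex absolute value, we get $|t^2+16|\,|xy|^2\le4$. This is impossible for $t=0$ and $t=3$. For $t=(3\sqrt{-7}\pm1)/2$ we have $|t^2+16|=4$. Then $x,y\in\{\pm1\}$ and $F_t(x,y)=-4$, so there is no non-trivial solution.\qed

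\begin{thebibliography}{99}

\bibitem{CV} J.~H. Chen and P.~Voutier. Complete solution of the Diophantine equation $X^2+1=dY^4$ and a related family of quartic Thue equations. \emph{J. Number Theory}, 62:71--99, 1997.

\bibitem{EFGVW} B.~Earp-Lynch, B.~Faye, E.~G. Goedhart, I.~Vukusic, and D.~P. Wisniewski. On a simple quartic family of Thue equations over imaginary quadratic number fields, 2023. arXiv:2303.15243.

\bibitem{GJR} I.~Ga\'al, B.~Jadrijevi\'c, and L.~Remete. Simplest quartic and simplest sextic Thue equations over imaginary quadratic fields. \emph{Int. J. Number Theory}, 15:11--27, 2019.

\bibitem{Heu} C.~Heuberger. All solutions to Thomas' family of Thue equations over imaginary quadratic number fields. \emph{J. Symbolic Comput.}, 41:980--998, 2006.

\bibitem{LP} G.~Lettl and A.~Peth\H{o}. Complete solution of a family of quartic Thue equations. \emph{Abh. Math. Sem. Univ. Hamburg}, 65:365--383, 1995.

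\bibitem{LPV} G.~Lettl, A.~Peth\H{o}, and P.~Voutier. Simple families of Thue inequalities. \emph{Trans. Amer. Math. Soc.}, 351:1871--1894, 1999.

\bibitem{Lom} D.~Lombardo. A family of quintic Thue equations via Skolem's $p$-adic method, 2022. arXiv:2208.03830.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}. \url{https://dlmf.nist.gov}.

\bibitem{Siksek} S.~Siksek. Explicit Chabauty over number fields. \emph{Algebra Number Theory}, 7:765--793, 2013.

\bibitem{Skolem} Th.~Skolem. Ein Verfahren zur Behandlung gewisser exponentialer Gleichungen und diophantischer Gleichungen. In \emph{8. Skand. Mat.-Kongr., Stockholm}, pages 163--188, 1934.

\bibitem{Thomas} E.~Thomas. Complete solutions to a family of cubic Diophantine equations. \emph{J. Number Theory}, 34:235--250, 1990.

\bibitem{Thue} A.~Thue. \"Uber Ann\"aherungswerte algebraischer Zahlen. \emph{J. Reine Angew. Math.}, 135:284--305, 1909.

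\bibitem{Tri} N.~Triantafillou. The unit equation has no solutions in number fields of degree prime to $3$ where $3$ splits completely, 2020. arXiv:2003.02414.

\bibitem{Vou} P.~Voutier. Improved constants for effective irrationality measures from hypergeometric functions, 2021. arXiv:2111.01044.

\bibitem{Zhang} Z.-L. Zhang. Equalities among simplest quartic fields: a complete classification, 2026. arXiv:2608.11864.

\end{thebibliography}

\end{document}
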